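# Universality of the order induced by noncontextual wirings, and why no finite set of monotones describes it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noncontextual wirings induce a pre-order on contextual behaviors that is known to have incomparable elements, infinite chains and infinite antichains. We determine this pre-order exactly on all cycle scenarios. We then prove that no finite set of monotones is complete in any scenario that admits contextuality, even if discontinuous monotones are allowed. For the Clauser–Horne–Shimony–Holt scenario, the previous lower bound was eight continuous monotones. We also prove that every countable partial order is realized by two-party quantum behaviors with binary outcomes, whereas no single scenario realizes even all finite ones. These three global results hold for noncontextual wirings, for local operations with shared randomness, and for general adaptive simulations. For the last class, the existence of incomparable behaviors had been left open.

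## I. Introduction

Kochen–Specker contextuality, which includes Bell nonlocality as a special case, underlies several quantum advantages in computation and communication [1]. Its resource theory compares two behaviors by asking whether one can be turned into the other by classical means. The usual choices of free operations are the noncontextual wirings (NCW) [2], local operations with shared randomness (LOSR) in Bell scenarios [3, 4], and the larger class of adaptive simulations (SIM) [5, 6].

Wolfe *et al.* [4] studied the LOSR pre-order in the Clauser–Horne–Shimony–Holt (CHSH) scenario. They showed that it is not total, not weak, locally infinite, and of infinite height and width. They also proved that a complete set of continuous monotones has at least eight elements. Santos, Wagner and Amaral [7] established the same five comparability properties for NCW in every $n$-cycle scenario, and asked what happens under SIM.

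These comparability results come from two monotones, a cost and a yield, which only give a two-dimensional picture of the pre-order. Two questions remain. Can finitely many monotones give the whole picture? And which patterns of convertibility can occur?

We answer both questions.

1. We give an explicit necessary and sufficient condition for NCW conversion between any two cycle behaviors. For cycles of equal length, adaptivity adds no conversions (Theorem 1).
2. In every scenario that admits contextuality, the smallest complete set of monotones is countably infinite (Theorem 2).
3. Every countable partial order embeds in the pre-order of bipartite quantum behaviors (Theorem 3).
4. For every fixed scenario, some finite partial order does not embed (Theorem 4).

The comparability properties of Ref. [7] follow as a corollary, now for SIM and for all scenarios that admit contextuality.

Section II fixes definitions. Section III A treats cycles, Sec. III B passes to arbitrary scenarios, and Sec. III C proves the global results. Section IV compares them with earlier work.

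## II. Background

### A. Pre-orders and monotones

For a class $\mathcal T$ of operations, we write $A\to_{\mathcal T}B$ if $TA=B$ for some $T\in\mathcal T$. All conversions are exact and use one copy of $A$.

A *monotone* is any function $\mathsf m$ into the extended reals such that $A\to B$ implies $\mathsf m(A)\ge \mathsf m(B)$. A family of monotones is *complete* on a set if, whenever $A\not\to B$ in that set, some member has $\mathsf m(A)<\mathsf m(B)$. A partial order *embeds* if its elements $p$ can be assigned behaviors $B_p$ such that $B_p\to B_q$ exactly when $p\ge q$.

The following obstruction is the standard example of Dushnik and Miller [8].

**Lemma 1.** *If a set contains infinite sequences $(A_i)$ and $(B_j)$ with $A_i\to B_j$ exactly when $i\ne j$, then no finite family of monotones is complete on it.*

*Proof.* In a finite complete family, one monotone would have to rule out both $A_i\to B_i$ and $A_j\to B_j$ for some $i\neq j$. This gives the contradiction $\mathsf m(A_i)<\mathsf m(B_i)\le \mathsf m(A_j)<\mathsf m(B_j)\le \mathsf m(A_i)$. ∎

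### B. Kochen–Specker contextuality

A *scenario* $\Upsilon$ has finitely many measurements, each with a finite set of at least two outcomes, and a family of jointly measurable sets called *contexts*. Single measurements and subsets of contexts count as contexts. A *behavior* assigns a distribution of outcomes to each context, consistently with marginalization. Behaviors form the no-disturbance polytope $\mathrm{ND}(\Upsilon)$.

The *noncontextual* behaviors, $\mathrm{NC}(\Upsilon)$, are the mixtures of deterministic assignments of outcomes to all measurements. A behavior is *quantum* if it arises from a state and projective measurements that commute within each context.

The cycle $\Upsilon_n$, $n\ge3$, has measurements $x_0,\dots,x_{n-1}$ with outcomes $\pm1$. Its maximal contexts are the cyclically adjacent pairs, and $\Upsilon_4$ is the CHSH scenario. A behavior in $\Upsilon_n$ is noncontextual exactly when every signed sum of its $n$ correlators with an odd number of minus signs is at most $n-2$ [9].

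We extend the index to $\mathbb Z_{2n}$ by setting $x_{j+n}=-x_j$. One of these inequalities then reads

$$
I(B)=\sum_{j=0}^{n-1}\langle x_jx_{j+1}\rangle\le n-2. \tag{1}
$$

The others are obtained by flipping outcomes, which is a reversible free operation. It therefore suffices to study violations of Eq. (1).

### C. Wirings and simulations

**Definition 1** (following Ref. [5]). A *deterministic simulation* $T$ of type $\Upsilon\to\Upsilon'$ assigns a decision tree to each measurement $y$ of $\Upsilon'$. The tree adaptively queries distinct measurements of $\Upsilon$ and then returns an outcome of $y$. For every context of $\Upsilon'$ and every assignment of outcomes in $\Upsilon$, the measurements queried by the trees of that context must together form a context of $\Upsilon$. The first query of a tree, if there is one, is its *root*.

Running the trees on a behavior, and reusing answers already obtained, gives an affine map that preserves ND and NC. We consider four classes of mixtures of such maps.

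- **SIM** allows all deterministic simulations. Mixing is equivalent to the noncontextual ancilla of Ref. [5].
- **NCW** allows at most one query per tree.
- **LOSR** is NCW between Bell scenarios, with each party querying only its own measurements.
- **POST** has type $\Upsilon\to\Upsilon$, and the tree of $y$ may query only $y$.

Thus $\mathrm{POST}\subseteq\mathrm{NCW}\subseteq\mathrm{SIM}$, and in Bell scenarios LOSR lies between the first two. Each class is closed under composition and is a polytope for each type. NCW preserves quantum behaviors. Trees without queries prepare any noncontextual behavior, so only contextual targets are of interest.

Our NCW keeps the requirement of Ref. [2] that the processing of a measurement does not depend on which others are requested with it. We use the formulation by mixtures described in Ref. [6]. Reference [7] lets the processing see the whole requested context. That freedom must be restricted in some way, since otherwise one random sign suffices to prepare a Popescu–Rohrlich box without any input. All our statements about NCW refer to the class above.

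## III. Results

### A. Conversions between cycle behaviors

#### 1. Profiles

For $B\in\mathrm{ND}(\Upsilon_n)$ and $j\in\mathbb Z_{2n}$, define

$$
w_j(B)=\Pr[x_j=+1,\ x_{j+1}=-1],\qquad \varepsilon(B)=1-\sum_j w_j(B).
$$

Since $\langle x_jx_{j+1}\rangle=1-2(w_j+w_{j+n})$, we have $I=n-2+2\varepsilon$. In particular, $\varepsilon\le0$ on NC.

Summing $\langle x_k\rangle-\langle x_{k+1}\rangle=2(w_k-w_{k+n})$ over $k=j,\dots,j+n-1$ expresses $2\langle x_j\rangle$ in terms of $w$. Hence $w$ determines $B$.

Let $B_{\rm PR}$ have uniform marginals and $x_j=x_{j+1}$ in every context, so that $w(B_{\rm PR})=0$. Let $D_j$ be the deterministic behavior with $x_{j-n+1}=\dots=x_j=+1$, so that $w(D_j)$ is the $j$th unit vector. Comparing $w$ on both sides gives

$$
B=\varepsilon(B)\,B_{\rm PR}+\sum_j w_j(B)\,D_j. \tag{2}
$$

For even $n$, this is Bierhorst's decomposition [10]. It has the following consequence:

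$$
\text{if } \varepsilon(B)>0, \text{ then no measurement is constant in } B. \tag{3}
$$

When $\varepsilon(B)>0$, we call $u=w/\varepsilon$ the *profile* of $B$. Every $u\in\mathbb R_{\ge0}^{2n}$ is the profile of exactly one behavior,

$$
B[u]=\frac{B_{\rm PR}+\sum_j u_jD_j}{1+\sum_j u_j}. \tag{4}
$$

Inequalities between vectors are entrywise. If $u'\ge u$, then by Eq. (4) $B[u']$ is a mixture of $B[u]$ and the $D_j$. Thus $B[u]\to_{\rm POST}B[u']$.

#### 2. The conversion criterion

A *padding* is an injection $\iota:\mathbb Z_{2n}\to\mathbb Z_{2m}$ that preserves or reverses the cyclic order and satisfies $\iota(j+n)=\iota(j)+m$. The vector $P_\iota u$ has $u_j$ in position $\iota(j)$ and zeros elsewhere. For $m=n$, the paddings form the dihedral group of order $4n$.

Every padding is realized by a wiring with $w(TB)=P_\iota w(B)$. If $\iota$ preserves the order, set $y_i=x_j$ for $i$ in the cyclic interval $\iota(j-1)<i\le\iota(j)$. Otherwise, compose with the reflection $y_i=-x_{-i}$, which replaces $w_i$ by $w_{-i-1}$. We write $F$ for the flip of all outcomes, which acts on profiles by $(Fu)_j=u_{j+n}$.

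**Lemma 2.** *Let $T:\Upsilon_n\to\Upsilon_m$ be a deterministic simulation, with $\varepsilon(B)>0$ and $\varepsilon(TB)>0$. Then $m\ge n$. If $T$ is a wiring, then $w(TB)\ge P_\iota w(B)$ for some padding $\iota$. If $m=n$, then $T$ is necessarily a wiring and equality holds.*

*Proof.* Apply $T$ to Eq. (2). Since $\varepsilon(TD_j)\le0$, we get $\varepsilon(TB_{\rm PR})>0$. By (3), no output $y_i$ is constant on $B_{\rm PR}$.

On $B_{\rm PR}$, the answer to a second query is determined by the first. So on this behavior $y_i=x_{\varphi(i)}$, where $x_{\varphi(i)}$ is the root of $y_i$ up to sign, and $\varphi(i+m)=\varphi(i)+n$ in $\mathbb Z_{2n}$.

Adjacent trees have compatible roots, so $\varphi(i+1)-\varphi(i)$ lies in $\{0,\pm1\}$ or in $n+\{0,\pm1\}$. The second case gives $w_i+w_{i+m}=1$ for $TB_{\rm PR}$, contradicting $\varepsilon(TB_{\rm PR})>0$. Hence $\varphi$ lifts to a map $\mathbb Z\to\mathbb Z$ with steps $0,\pm1$ and

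$$
\varphi(i+m)=\varphi(i)+dn,\qquad d\text{ odd}.
$$

This forces $m\ge n$.

If $m=n$, all steps equal $d=\pm1$. The two trees adjacent to $y_i$ are then rooted at the two neighbors of its root. A second query by $y_i$ would make one of these two contexts query three distinct measurements. So $T$ is a wiring.

For a wiring, $y_i=x_{\varphi(i)}$ holds on every behavior. Composing with the reflection if necessary, assume $d>0$. For $0\le j<n$, let $\iota(j)$ be the largest integer $i$ with $\varphi(i)\le j$. Then $\varphi(\iota(j))=j$ and $\varphi(\iota(j)+1)=j+1$.

The largest $i$ with $\varphi(i)\le dn$ is $\iota(0)+m$, so $\iota(0)<\dots<\iota(n-1)<\iota(0)+m$. Setting $\iota(j+n)=\iota(j)+m$ therefore defines a padding, and $w_{\iota(j)}(TB)=w_j(B)$ for all $j$. If $m=n$, these are all the entries of $w(TB)$. ∎

**Theorem 1.** *Let $u\in\mathbb R^{2n}_{\ge0}$ and $u'\in\mathbb R^{2m}_{\ge0}$. Then $B[u]\to_{\rm NCW}B[u']$ if and only if $m\ge n$ and*

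$$
u'\ \ge\ \sum_\iota \mu_\iota P_\iota u \tag{5}
$$

*for some probability distribution $\mu$ on paddings. For $m\le n$, the same criterion holds for SIM.*

*Proof.* Suppose Eq. (5) holds. Paddings preserve $\varepsilon$, so mixing their wirings produces $B[\sum_\iota\mu_\iota P_\iota u]$. Mixing further with the $D_j$ produces $B[u']$.

Conversely, let $B=B[u]$ and $B'=B[u']=\sum_T\nu_T\,TB$, with each $T$ deterministic. Call $T$ *good* if $\varepsilon(TB)>0$, and let $\nu$ be the total weight of the good terms. Since $\varepsilon(B')>0$, we have $\nu>0$.

Lemma 2 gives $m\ge n$ and $w(TB)\ge P_{\iota_T}w(B)$ for good $T$. Summing the entries gives $\varepsilon(TB)\le\varepsilon(B)$. The other terms have $w\ge0$ and $\varepsilon\le0$. Therefore

$$
w(B')\ge\sum_{T\text{ good}}\nu_TP_{\iota_T}w(B),\qquad 0<\varepsilon(B')\le\nu\,\varepsilon(B).
$$

Dividing gives Eq. (5), with weights $\nu_T/\nu$. ∎

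For $m=n$, convertibility is thus a linear feasibility problem in $4n$ variables. The yield and cost of Ref. [7], for the inequality (1), become

$$
n-2+\frac{2}{1+\sum_ju_j}\qquad\text{and}\qquad n-2+\frac{2}{1+2n\min_ju_j}.
$$

They record only the sum and the minimum of the profile.

We will need one quantum behavior $Q$ in $\Upsilon_4$. On the state $(|00\rangle+|11\rangle)/\sqrt2$, let $x_0,\dots,x_3$ measure $\cos\theta\,Z+\sin\theta\,X$ on alternating qubits, with $\theta=0,0,\pi/3,2\pi/3$. The correlators in Eq. (1) are $1,\frac12,\frac12,\frac12$, and the marginals are uniform. Hence

$$
Q=B\big[(0,\tfrac12,\tfrac12,\tfrac12,0,\tfrac12,\tfrac12,\tfrac12)\big]. \tag{6}
$$

By Theorem 1, $B[u]$ is quantum whenever $n\ge4$ and all $u_j\ge\frac12$.

### B. Extension to arbitrary scenarios

**Lemma 3.** *If $\mathrm{ND}(\Upsilon)\ne\mathrm{NC}(\Upsilon)$, there are $n\ge3$ and a map $B\mapsto\hat B$ from $\mathrm{ND}(\Upsilon_n)$ to $\mathrm{ND}(\Upsilon)$ with the following properties.*

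1. *If $\hat B\to_{\rm SIM}\hat B'$, then $B\to_{\rm SIM}B'$.*
2. *If $B'$ is a mixture of $B$, $FB$ and a noncontextual behavior, then $\hat B\to_{\rm POST}\hat B'$.*

*If $\Upsilon$ has a contextual quantum behavior, one can take $n\geq4$ and a map that preserves quantum behaviors.*

The proof is in Appendix A. It includes the scenarios that admit contextuality although no subset of their measurements induces a cycle.

**Corollary 1.** *Let $\mathrm{ND}(\Upsilon)\ne\mathrm{NC}(\Upsilon)$ and $\mathrm{POST}\subseteq\mathcal T\subseteq\mathrm{SIM}$. Then the entrywise order on $\mathbb R^3$ embeds in $\mathrm{ND}(\Upsilon)$. In particular, there are incomparable behaviors, incomparability is not transitive, and there are chains, antichains and intervals containing continuum many inequivalent behaviors.*

*Proof.* Consider profiles whose zero set is exactly $\{0,1,3\}$. These points have pairwise cyclic distances $1,2,3$, so only the identity in the dihedral group preserves this set. For two such profiles, Eq. (5) forces $\mu$ to be concentrated on the identity and reduces to $u'\ge u$.

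In that case, mixing with a noncontextual behavior performs the conversion. There are $2n-3\ge3$ free coordinates $-\log u_j$, and Lemma 3 transfers their order to $\Upsilon$. ∎

### C. Global comparability properties

We now prove the three global results.

**Theorem 2.** *Let $\mathrm{ND}(\Upsilon)\ne\mathrm{NC}(\Upsilon)$ and $\mathrm{POST}\subseteq\mathcal T\subseteq\mathrm{SIM}$. No finite family of $\mathcal T$-monotones is complete on $\mathrm{ND}(\Upsilon)$. If $\Upsilon$ has a contextual quantum behavior, none is complete even on its quantum behaviors. For POST, LOSR, NCW and SIM, a countable family of continuous monotones is complete.*

**Theorem 3.** *Every countable partial order embeds in the set of bipartite Bell behaviors with binary outcomes that can be obtained from one copy of $Q$ by LOSR. One embedding works for all classes $\mathrm{LOSR}\subseteq\mathcal T\subseteq\mathrm{SIM}$.*

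**Theorem 4.** *Fix $\Upsilon$ and one of POST, LOSR, NCW and SIM. At most $2^{O(N\log N)}$ partial orders on $N$ labeled points embed in $\mathrm{ND}(\Upsilon)$. Consequently, some finite partial order does not embed.*

#### 1. No finite complete set of monotones

The idea is to build resources whose reachable sets, projected on $(u_0,u_1)$, are bounded by different tangents to the hyperbola $u_0u_1=1$. A target just below one point of tangency is then out of reach for exactly one resource.

Fix $n\ge3$. For $t\in[2,3]$, put $r=2t/(1+t^2)$ and define a profile $a(t)$ by

$$
a_0=0,\qquad a_n=a_{n+1}=r,\qquad a_j=2t\ \text{ otherwise}.
$$

For $s\in[2,3]$ and $\delta\in(0,1]$, define $b(s,\delta)$ by

$$
b_0=1/s,\qquad b_1=s-\delta,\qquad b_j=6\ \text{ otherwise}.
$$

**Lemma 4.** *Equation (5) holds for $u=a(t)$ and $u'=b(s,\delta)$ if and only if $(t-s)^2\ge s\delta$. In that case it holds using only the identity and $F$.*

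*Proof.* Both neighbors of the zero entry of $a$ equal $2t$. So any ordered pair $(\xi,\zeta)$ of adjacent entries either contains $2t$ or equals $(r,r)$. In both cases $t^2\xi+\zeta\ge2t$. The entries $0$ and $1$ of each $P_\iota a$ form such a pair, so Eq. (5) implies

$$
0\le t^2b_0+b_1-2t=\frac{(t-s)^2}{s}-\delta.
$$

Conversely, assume this inequality. Since $r\ge3/5$, the number $\mu=1/(sr)$ lies in $[0,1]$. Let $v=(1-\mu)a+\mu Fa$. Using $2t-r=t^2r$, we find

$$
v_0=\mu r=\frac1s,\qquad v_1=2t-\mu t^2r=2t-\frac{t^2}{s}\le s-\delta.
$$

All other entries of $v$ are at most $6$. Thus $b\ge v$. ∎

*Proof of Theorem 2.* Take $n$ from Lemma 3. For $j\ge1$, let $t_j=2+2^{-j}$ and $\delta_j=4^{-j}/12$. If $i\ne j$, then

$$
(t_i-t_j)^2\ge4^{-j-1}\ge t_j\delta_j,
$$

while for $i=j$ the condition of Lemma 4 fails.

Let $\mathbf 1$ be the all-ones vector. For $m=n$, Eq. (5) is unchanged when both profiles undergo $u\mapsto c\mathbf 1+\lambda u$, with $c\ge0$ and $\lambda>0$. Set

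$$
A_i=B[c\mathbf 1+\lambda a(t_i)],\qquad B_j=B[c\mathbf 1+\lambda b(t_j,\delta_j)].
$$

For $i\ne j$, Lemma 4 makes $B_j$ a mixture of $A_i$, $FA_i$ and a noncontextual behavior. For $i=j$, Lemma 4 and Theorem 1 rule out every simulation. By Lemma 3, $\hat A_i\to_{\mathcal T}\hat B_j$ exactly when $i\ne j$, and Lemma 1 applies. In the quantum case, $n\ge4$ and the choice $c=\frac12$ makes all these behaviors quantum.

The upper bound is a standard separation argument (compare Ref. [11]). For each linear functional $h$ with rational coefficients, let $\mathsf y_h(B)=\max_T h(TB)$, over $T\in\mathcal T$ of type $\Upsilon\to\Upsilon$. This is a maximum of finitely many affine functions, hence continuous. It is a monotone because $\mathcal T$ is closed under composition. If $A\not\to B$, some rational $h$ strictly separates $B$ from the polytope $\{TA\}$, and then $\mathsf y_h(B)\ge h(B)>\mathsf y_h(A)$. ∎

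For CHSH, $c=\sqrt2/8$ makes $B[c\mathbf 1]$ the Tsirelson box, which converts to every $A_i$ and $B_j$. Since $\lambda$ can be arbitrarily small, finitely many monotones fail already on the quantum behaviors in any neighborhood of that box.

#### 2. Universality

We first assign a CHSH behavior to each finite binary word $\omega$. Let the empty word have the interval $J_\emptyset=[2,3]$. If $J_\omega$ has length $\ell$, let $J_{\omega0}$ and $J_{\omega1}$ be the closed subintervals of length $\ell^2/12$ at its two ends. Writing $J_\omega=[\alpha_\omega,\beta_\omega]$, define

$$
u_\omega=(1/\beta_\omega,\ \alpha_\omega,\ 3,\ 3,\ 1/\beta_\omega,\ \alpha_\omega,\ 3,\ 3),\qquad X_\omega=B[u_\omega].
$$

Each $X_\omega$ is invariant under $F$, and Eq. (6) gives $Q\to_{\rm POST}X_\omega$. If $\eta$ is a prefix of $\omega$ (possibly $\omega$ itself), then $u_\eta\le u_\omega$, so $X_\eta\to_{\rm POST}X_\omega$.

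For a finite nonempty set $S$ of words, define a Bell behavior $X_S$ as follows. Each party has one block of two settings for each $\omega\in S$. If both choose block $\omega$, their outcomes follow $X_\omega$. If they choose different blocks, their outcomes are independent and uniform.

**Lemma 5.** *For every $S$, we have $Q\to_{\rm LOSR}X_S$. If every word of $S'$ has a prefix in $S$, then $X_S\to_{\rm LOSR}X_{S'}$.*

*Proof.* For each $\omega\in S'$, fix a prefix $\eta\in S$, a post-processing that takes $X_\eta$ to $X_\omega$, and an independent shared uniform sign $\sigma_\omega$. A party whose setting lies in block $\omega$ runs that post-processing on block $\eta$ and multiplies the result by $\sigma_\omega$.

Equal blocks give $X_\omega$, because $FX_\omega=X_\omega$. Different blocks give independent uniform outcomes. The same protocol works with $Q$ serving every block. ∎

For the converse, we must show that a simulation cannot profit from combining blocks.

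**Lemma 6.** *Let $T$ be a deterministic simulation from the scenario of $X_S$ to $\Upsilon_4$. If $\varepsilon(TX_S)>0$, then $TX_S=B[P_\iota u_\eta]$ for some $\eta\in S$ and some padding $\iota$.*

*Proof.* By (3), the four trees have roots $r_0,\dots,r_3$. Consecutive roots are equal or belong to different parties. If two adjacent trees have different roots, those roots fill a maximal context, so neither tree can query anything else.

Suppose two opposite trees share a root $x$. Then every context queries $x$, so $T$ uses only the joint distributions of $x$ with single measurements $x'$ of the other party. These are marginals of the one distribution $p(x)\prod_{x'}p(x'|x)$. Hence $TX_S$ is noncontextual, a contradiction.

Suppose next that two adjacent roots coincide, say $r_0=r_1$. Then $r_2$ and $r_3$ both belong to the other party, and being compatible they coincide. Every tree now has a neighbor with a different root, so all queries lie in the context $\{r_0,r_2\}$. Again $TX_S$ is noncontextual.

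The four roots are therefore distinct. Each tree has neighbors with two different roots, and so makes no second query. By (3), each output is its root up to sign.

If the roots do not all lie in one block, at least two of the four correlators vanish, which gives $I\le2$. So they lie in one block $\eta$, and Lemma 2 applies to $X_\eta$. ∎

**Lemma 7.** *If $X_S\to_{\rm SIM}X_{S'}$, then every word of $S'$ has a prefix in $S$.*

*Proof.* Suppose $\omega\in S'$ has no prefix in $S$. Restricting to its block gives $X_\omega=\sum_T\nu_T\,TX_S$, with each $T$ deterministic. Put $t=\beta_\omega$ and consider the affine functional

$$
\Lambda(B)=t^2w_0(B)+w_1(B)-(t+\alpha_\omega)\,\varepsilon(B).
$$

It vanishes on $X_\omega$, and it is nonnegative whenever $\varepsilon(B)\le0$.

Let $\eta\in S$. Since $1/\beta_\eta<\alpha_\eta\le3$ and $t>1$, adjacent entries $(\xi,\zeta)$ of $u_\eta$ satisfy $t^2\xi+\zeta\ge t^2/\beta_\eta+\alpha_\eta$. Thus, for $B=B[P_\iota u_\eta]$,

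$$
\frac{\Lambda(B)}{\varepsilon(B)}\ \ge\ \frac{(t-\beta_\eta)^2}{\beta_\eta}-|J_\eta|+|J_\omega|. \tag{7}
$$

We claim that the right side is positive. If $\eta$ properly extends $\omega$, then $|J_\eta|<|J_\omega|$. Otherwise the two words branch at a common prefix whose interval has some length $\ell\le1$. Then $|t-\beta_\eta|\ge\ell-\ell^2/6\ge\ell/2$, so the first term is at least $\ell^2/12\ge|J_\eta|$.

By Lemma 6, every term with $\varepsilon(TX_S)>0$ therefore has $\Lambda>0$. At least one such term has positive weight, because $\varepsilon(X_\omega)>0$. It follows that $\Lambda(X_\omega)>0$, a contradiction. ∎

*Proof of Theorem 3.* By Lemmas 5 and 7, $X_S\to_{\mathcal T}X_{S'}$ exactly when every word of $S'$ has a prefix in $S$. Hubička and Nešetřil [12] proved that every countable partial order embeds in this relation. We include a short argument.

Enumerate the partial order as $p_1,p_2,\dots$. A word $\omega$ of length $j$ codes the subset $\{p_i:\omega_i=1\}$ of $\{p_1,\dots,p_j\}$. Let $S_k$ consist of the words of any length $j\le k$ that code an upward closed subset of $\{p_1,\dots,p_j\}$ containing some element $\le p_k$.

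Suppose $p_k\le p_l$, and let $\omega\in S_k$ have length $j$. If $j\le l$, then $\omega\in S_l$. If $j>l$, the coded set contains $p_l$, so the prefix of length $l$ lies in $S_l$.

Conversely, the word of length $k$ coding $\{p_i:i\le k,\ p_i\ge p_k\}$ lies in $S_k$. If it has a prefix in $S_l$, then $p_k\le p_i\le p_l$ for some $i$. Hence $p_k\mapsto X_{S_k}$ is the required embedding. ∎

#### 3. Limits of a single scenario

The number of settings in Theorem 3 is unbounded. The counting method of Alon and Scheinerman [13] shows that this is necessary.

*Proof of Theorem 4.* Describe behaviors by $d$ real coordinates. There are finitely many deterministic operations, so the relation "$B=\sum_T\nu_T\,TA$ for some distribution $\nu$" is semialgebraic by the Tarski–Seidenberg theorem. It is therefore decided by the signs of $s$ polynomials of degree at most $D$, where $s$ and $D$ do not depend on $N$.

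The order on $N$ behaviors is then determined by the signs of $L=sN^2$ polynomials in $V=dN$ variables. For $L\ge V$, such polynomials have at most $(CDL/V)^V$ sign patterns in $\{-,0,+\}^L$, with $C$ an absolute constant [14]. This is $2^{O(N\log N)}$.

On the other hand, choosing arbitrary relations between a lower and an upper half of the points gives $2^{\lfloor N^2/4\rfloor}$ partial orders. ∎

## IV. Discussion

On a cycle, one behavior converts to another exactly when the target profile dominates an average of rotations and reflections of the source profile. Although this rule is simple, no finite list of monotones reproduces it. Once the number of settings may grow, quantum behaviors realize every countable pattern of conversions that is consistent with reflexivity and transitivity.

In Theorems 2 and 3, the conversions use only elementary local operations, while the impossibility proofs cover all adaptive simulations. These theorems therefore do not depend on the choice among LOSR, NCW and SIM.

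### A. Relation with previous work

The closest works are Refs. [4, 7]. Corollary 1 contains the comparability theorems of Ref. [7] and answers its question about simulations. Theorem 2 replaces the bound of eight continuous monotones in Ref. [4] by the exact answer, with no continuity assumption.

Reference [4] also gives a general linear program for LOSR conversion, and analyzes CHSH by separating symmetries from the other deterministic operations. Lemma 2 extends that separation to all cycles and to adaptive protocols. Our coordinates come from Ref. [10]. For $m=n$, Eq. (5) is a weak form of group majorization [15].

Datta *et al.* [16] excluded finite complete sets of *continuous and faithful* monotones in resource theories of states with a free pure state. They also gave examples where discontinuous monotones evade that obstruction. The obstruction in Theorem 2 is purely order-theoretic and applies to all monotones.

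The route to universality through sets of words is due to Ref. [12]. Luchnikov, Wittebol and Zuiddam [17] followed it for asymptotic graph homomorphisms, assigning a graph to each word and taking disjoint unions. The new ingredients here are the behaviors $X_S$ and the proof that neither adaptivity nor mixing creates extra conversions among them.

### B. Further directions

We have not given a criterion for adaptive conversions from a shorter cycle to a longer one. Our impossibility proofs also do not cover affine maps that preserve noncontextuality without being simulations. Finally, catalysts do not change the SIM pre-order [6], but additional copies can. We do not know whether Theorems 2 and 3 remain true when arbitrarily many copies of the resource are available.

## Appendix A: Proof of Lemma 3

**Reduction to two families.** The compatibility graph of $\Upsilon$ joins measurements that share a context. We use Vorob'ev's theorem in the following form [18]: if this graph is chordal and every clique is a context, then $\mathrm{ND}(\Upsilon)=\mathrm{NC}(\Upsilon)$.

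Thus, as in Ref. [19], $\Upsilon$ has either a chordless cycle of length $n\ge4$ or a minimal clique, of size $k\ge3$, that is not a context. Keep these measurements and two outcomes of each. The resulting scenario $\Upsilon_0$ is either $\Upsilon_n$ or the scenario $\Sigma_k$ of $k$ binary measurements whose contexts are all proper subsets.

Extend behaviors from $\Upsilon_0$ to $\Upsilon$ by giving the other measurements fixed outcomes. This extension is a wiring, and the restriction wiring undoes it. It therefore preserves quantum behaviors, and a simulation between extensions yields one between the original behaviors. Post-processings on $\Upsilon_0$ also extend to $\Upsilon$. This proves the lemma when $\Upsilon_0$ is a cycle, including the case $\Sigma_3=\Upsilon_3$.

A quantum behavior extends to all cliques, because pairwise commuting projective measurements are jointly measurable. If the graph is chordal, it is then noncontextual by Vorob'ev's theorem. So a scenario with a contextual quantum behavior has a chordless cycle with $n\ge4$, which proves the last assertion.

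**The map for $\Sigma_k$, $k\ge4$.** Name the measurements $x_0,x_1,z_1,\dots,z_{k-2}$. Given $B\in\mathrm{ND}(\Upsilon_3)$, define $\hat B$ by splitting $x_2$ into shares.

- In a context containing all the $z_l$, sample $x_2$ and any requested $x_i$ from $B$. Choose the $z_l$ uniformly subject to $\prod_lz_l=x_2$.
- In any other context, sample the requested $x_i$ from $B$. Choose the requested $z_l$ independently and uniformly.

These distributions are consistent, since any proper subset of the shares is uniform and independent of the $x_i$. The map $B\mapsto\hat B$ is affine and preserves NC. It turns $F$ into the flip of $x_0$, $x_1$ and $z_1$. This proves property 2.

**Simulations on $\Sigma_k$.** We claim that a deterministic simulation $\Sigma_k\to\Sigma_k$ either has only noncontextual outputs or is a relabeling of measurements and outcomes.

If the $k$ trees never jointly query all $k$ measurements, they can be run together, which gives a global distribution. Otherwise, fix an assignment on which they do query all of them. No $k-1$ trees can do so, and hence each tree queries a measurement that no other tree queries. These $k$ measurements exhaust the scenario. So on this assignment each tree queries only its root, and the roots are distinct.

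A further query on any branch would be the root of another tree. The context omitting that other tree would then query everything, which is impossible. Each output is therefore a function of its root. If one output is constant, the other $k-1$ form a context and the result is noncontextual. Otherwise the simulation is a relabeling, as claimed.

**Property 1.** Let $K:\Sigma_k\to\Upsilon_3$ return $x_0$, $x_1$ and $\prod_lz_l$. This is a simulation, and $K\hat B=B$. If $\hat B\to_{\rm SIM}\hat B'$, the claim shows that $B'$ is a mixture of noncontextual behaviors and behaviors $Kg\hat B$, with $g$ a relabeling.

Up to signs, the three outputs of $Kg$ are two single measurements and the product of all the others. If the single measurements are $x_0$ and $x_1$, then $Kg\hat B$ is a relabeling of $B$.

Otherwise one of them is a share $z_l$. In $\hat B$, any product containing some but not all shares has mean zero. So the correlator of the other two outputs vanishes. If the second single measurement is also a share, a second correlator vanishes for the same reason. If it is an $x_i$, then $\langle z_lx_i\rangle=0$.

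At most one correlator is thus nonzero. All inequalities of $\Upsilon_3$ then hold, and $Kg\hat B$ is noncontextual. Hence $B'$ is a mixture of relabelings of $B$ and noncontextual behaviors, so $B\to_{\rm SIM}B'$. ∎
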